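\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\one}{\mathbf 1}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title[The sharp large sieve for rationals]{The sharp large sieve for rationals and for self-dual Eisenstein series of varying levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Young proved that the large sieve constant for self-dual Eisenstein series of varying levels is $O_\varepsilon((QkTN)^\varepsilon(Q^2kT+N))$. We prove that it is $O(Q^2kT+N)$, with an absolute implied constant. The proof uses no recursion. It rests on a form of the delta symbol in which every term is a positive semidefinite kernel on the projective line. We also show that, unlike in the classical large sieve, the loss-free bound becomes false if the range $Q/2<q\le Q$ of the moduli is enlarged to $q\le Q$.
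\end{abstract}

\maketitle

\section{Introduction}

We write $e(x)=e^{2\pi ix}$, and $q\sim Q$ for $Q/2<q\le Q$. A star restricts a sum to primitive characters or to reduced residues, and $\|\alpha\|$ is the $\ell^2$ norm. The parameters $Q,T,N,H$ are real numbers $\geq 1$, and $k$ is a positive integer. Implied constants are absolute unless indicated otherwise.

\subsection{Previous results}
For a Dirichlet character $\chi$ and $t\in\R$, put
\[
\lambda_{\chi,t}(a,b)=\chi(a)\overline{\chi}(b)(a/b)^{it}.
\]
The sums $\sum_{ab=n}\lambda_{\chi,t}(a,b)$ are the Hecke eigenvalues of a self-dual Eisenstein series. Young \cite{Y} studied the norm
\begin{equation}\label{eq:Delta}
\Delta(Q,k,T,N)=\max_{\|\alpha\|=1}\int_{T/2}^{T}\sum_{\substack{q\sim Q\\(q,k)=1}}\ \sumstar_{\chi \bmod q}\ \sum_{\theta \bmod k}\Big|\sum_{\substack{ab\sim N\\(a,b)=1}}\alpha_{a,b}\lambda_{\chi\theta,t}(a,b)\Big|^2dt,
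\end{equation}
where $a$ and $b$ are positive integers. As he notes, the classical large sieve gives only $\Delta\ll Q^2kT\sqrt N+N\log N$. His main theorem \cite[Theorem 1.1]{Y} is
\begin{equation}\label{eq:Young}
\Delta(Q,k,T,N)\ll_\varepsilon (QkTN)^\varepsilon(Q^2kT+N).
\end{equation}
To my knowledge this is the best bound in the literature. Its proof is a recursion on exponents, modelled on Heath-Brown's quadratic large sieve \cite{HB1}. The same kind of $\varepsilon$-loss occurs in \cite{HB1} and in de Faveri's recent large sieve for characters of fixed order \cite{dF}.

\subsection{New results}
We remove the loss in \eqref{eq:Young} completely, in all four parameters.

\begin{theorem}\label{thm:main}
Let $\alpha_{a,b}$ be supported on coprime positive integers with $ab\sim N$. Then
\begin{equation}\label{eq:main}
\int_{-T}^{T}\sum_{\substack{q\sim Q\\(q,k)=1}}\frac{qk}{\varphi(qk)}\sumstar_{\chi \bmod q}\ \sum_{\theta \bmod k}\Big|\sum_{a,b}\alpha_{a,b}\lambda_{\chi\theta,t}(a,b)\Big|^2dt\ll (Q^2kT+N)\|\alpha\|^2 .
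\end{equation}
In particular,
\[
\Delta(Q,k,T,N)\ll Q^2kT+N .
\]
If $Q$ and $N$ are large enough in terms of $k$, then $\Delta(Q,k,T,N)\asymp_k Q^2T+N$ for all $T\ge1$.
\end{theorem}

Theorem \ref{thm:main} follows from an inequality for the primitive lattice points in a parallelogram, which has no average over $t$ or $\theta$. For $\alpha$ supported on finitely many primitive vectors $(a,b)\in\Z^2$, put
\[
\mathcal S_Q(\alpha)=\sum_{q\sim Q}\bigg(\frac q{\varphi(q)}\sumstar_{\chi\bmod q}\Big|\sum_{a,b}\alpha_{a,b}\chi(a)\overline\chi(b)\Big|^2+\sumstar_{c\bmod q}\Big|\sum_{\substack{a,b\\(b,q)=1}}\alpha_{a,b}\,e\Big(\frac{ca\overline b}{q}\Big)\Big|^2\bigg).
\]

\begin{theorem}\label{thm:geom}
Let $\ell_1,\ell_2$ be real linear forms on $\R^2$ with determinant $\pm1$, and let $A,B>0$. If $\alpha$ is supported on primitive vectors $v$ with
\begin{equation}\label{eq:box}
|\ell_1(v)|\le A,\qquad B\le \ell_2(v)\le 3B,
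\end{equation}
then $\mathcal S_Q(\alpha)\ll(Q^2+AB)\|\alpha\|^2$. The implied constant does not depend on $\ell_1,\ell_2$.
\end{theorem}

For example, for the fractions with denominator in $[B,3B]$ lying in any real interval of length $\delta$, the large sieve constant is $O(Q^2+\delta B^2)$. We prove the theorem for a larger family, namely all primitive functions on $\PP(\Z/q\Z)$; see Theorem \ref{thm:proj}.

In the classical large sieve, the ranges $q\sim Q$ and $q\le Q$ give the same order of magnitude. Here they do not, although the difference is invisible in \eqref{eq:Young}. Define $\Delta^{\le}$ by \eqref{eq:Delta} with $q\le Q$ in place of $q\sim Q$.

\begin{theorem}\label{thm:full}
We always have $\Delta^{\le}(Q,k,T,N)\ll Q^2kT+N\log 2Q$. For large $Q$:
\begin{enumerate}
\item[(i)] $\Delta^{\le}(Q,1,Q^3,2Q^6)\gg Q^6\log Q$, so the term $N\log 2Q$ is attained;
\item[(ii)] $\Delta^{\le}(Q,1,1,Q^2)\gg Q^2\sqrt{\log Q}$, so an unbounded loss is necessary even for $k=T=1$.
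\end{enumerate}
\end{theorem}

In case (ii) the true loss lies between $\sqrt{\log Q}$ and $\log Q$. We do not determine it.

In Section \ref{sec:cor} we replace the $\varepsilon$-powers in \cite[Theorems 1.2, 1.3 and Corollary 1.4]{Y} by at most two logarithms. We also extend Young's Barban--Davenport--Halberstam theorem for rationals from $Q\le X^{1-\varepsilon}$ to $Q\le X(\log X)^{-A-2}$.

\subsection{Method}
Two primitive vectors $v,w$ represent the same rational if and only if $\det(v,w)=0$. They represent the same point of $\PP(\Z/q\Z)$ if and only if $q\mid\det(v,w)$. The delta symbol of Duke, Friedlander and Iwaniec \cite{DFI} (see also \cite{HB2}) expresses the first condition through the second, by switching to the complementary divisor. Divisor switching is also a main tool in \cite{CIS} and \cite{Y}.

The new point is that the test function can be chosen so that \emph{every} conductor and \emph{every} real frequency receives a positive weight. The delta symbol then becomes an approximate Parseval identity for $\|\alpha\|^2$, and the large sieve follows by discarding terms. The passage from Parseval's identity to the large sieve, and the treatment of the $t$-integral, follow Gallagher \cite{G1,G2}. The deepest input is the classical zero-free region for $\zeta(s)$. We use no result of \cite{Y}.

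\section{Functions on the projective line}

The set $\PP(\Z/q\Z)$ has $\psi(q)=q\prod_{p\mid q}(1+1/p)$ elements. Put
\[
\rho(q)=\frac q{\psi(q)}=\prod_{p\mid q}\frac p{p+1}.
\]
Let $V_q$ be the space of functions on $\PP(\Z/q\Z)$, with the inner product given by the uniform probability measure. We regard its elements as functions of a primitive vector $v\in\Z^2$. For $d\mid q$, pullback embeds $V_d$ isometrically in $V_q$.

Let $W_q\subset V_q$ be the orthogonal complement of the spaces $V_d$ with $d\mid q$ and $d<q$. By the Chinese remainder theorem, $V_q=\bigotimes_{p^j\| q}V_{p^j}$. Also $V_{p^j}=W_1\oplus W_p\oplus\dots\oplus W_{p^j}$. Hence $W_q=\bigotimes_{p^j\|q}W_{p^j}$, and $V_q=\bigoplus_{d\mid q}W_d$ is an orthogonal decomposition.

With $f$ running over an orthonormal basis of $W_q$, define
\[
K_q(v,w)=\sum_f f(v)\overline{f(w)},\qquad
E_q(\alpha)=\sum_f\Big|\sum_v\alpha_vf(v)\Big|^2=\sum_{v,w}\alpha_v\overline{\alpha_w}K_q(v,w).
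\]
Computing the reproducing kernel of $V_q$ in two ways gives the first relation below. The second follows from the first (with $v=w$) and Cauchy--Schwarz:
\begin{equation}\label{eq:kernel}
\sum_{d\mid q}K_d(v,w)=\psi(q)\one_{q\mid\det(v,w)},\qquad \sum_{d\mid q}|K_d(v,w)|\le\psi(q).
\end{equation}
By M\"obius inversion, $K_q(v,w)$ depends only on $q$ and $\gcd(q,\det(v,w))$.

\begin{lemma}\label{lem:bessel}
Each of the two terms belonging to the modulus $q$ in $\mathcal S_Q(\alpha)$ is at most $\rho(q)E_q(\alpha)$.
\end{lemma}

\begin{proof}
For primitive $\chi$ modulo $q$, let $f_\chi(a:b)=\chi(a)\overline\chi(b)$. These functions are orthogonal, with squared norm $\varphi(q)/\psi(q)$. If $d\mid q$ and $d<q$, there is a unit $u$ modulo $q$ with $u\equiv1\pmod d$ and $\chi(u)\ne1$. The permutation $(a:b)\mapsto(ua:b)$ fixes every element of $V_d$ and multiplies $f_\chi$ by $\chi(u)$. So $f_\chi\perp V_d$, and hence $f_\chi\in W_q$.

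For $(c,q)=1$, the functions $\one_{(b,q)=1}e(ca\overline b/q)$ are orthogonal, with squared norm $q/\psi(q)$. They lie in $W_q$ by the same argument, using $(a:b)\mapsto(a+db:b)$.

Since $E_q(\alpha)$ is the squared norm of the functional $f\mapsto\sum_v\alpha_vf(v)$ on $W_q$, both claims follow from Bessel's inequality.
\end{proof}

Theorem \ref{thm:geom} is therefore a consequence of the following result.

\begin{theorem}\label{thm:proj}
Under the hypotheses of Theorem \ref{thm:geom},
\[
\sum_{q\sim Q}\rho(q)E_q(\alpha)\ll(Q^2+AB)\|\alpha\|^2 .
\]
\end{theorem}

\section{A positive delta symbol}

\begin{proposition}\label{prop:delta}
There are $C^2$ functions $G_d:(0,\infty)\to(0,\infty)$, for $d\ge1$, with the following properties.
\begin{enumerate}
\item[(a)] $G_d(r)\gg\rho(d)$ for $1/2\le r\le2$.
\item[(b)] $|(r\partial_r)^iG_d(r)|\ll G_d(r)$ for $i=1,2$ and all $r>0$.
\item[(c)] For every $Q\ge1$ there is a number $0<c_Q\ll1$ such that, for all primitive $v,w\in\Z^2$,
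\begin{equation}\label{eq:delta}
\sum_{d\ge1}K_d(v,w)\int_\R G_d\Big(d\sqrt{Q^{-2}+Q^2\beta^2}\Big)\,e\big(\beta\det(v,w)\big)\,d\beta=c_Q\one_{\det(v,w)=0}.
\end{equation}
The sum and integral converge absolutely.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition.

\subsection{A theta function}
For $u\in\R$, put
\[
\Theta(u)=e^u\sum_{j\ge1}\rho(j)\exp(-\pi j^2e^{2u}),\qquad h(u)=-\Theta'(u).
\]
We will use several times the inequality
\begin{equation}\label{eq:gauss}
\sum_{j\ge1}e^{-\pi j^2x^2}\le\frac1{2x}\qquad(x>0),
\end{equation}
which follows by comparison with an integral. It shows that $0\le\Theta\le1/2$.

\begin{lemma}\label{lem:h}
We have
\[
\int_\R|h(u)|e^{|u|}(1+|u|)^2\,du<\infty\qquad\text{and}\qquad \min_{-1\le\sigma\le1}\int_\R h(u)e^{-\sigma u}\,du>0 .
\]
\end{lemma}

\begin{proof}
Comparing Euler factors gives, for $d\geq1$ and $\Re s>1$,
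\begin{equation}\label{eq:euler}
\sum_{j\ge1}\frac{\rho(dj)}{j^s}=\rho(d)\,\zeta(s)\prod_{p\nmid d}\Big(1-\frac{p^{-s}}{p+1}\Big).
\end{equation}
For $d=1$ this equals $\zeta(s)U(s)/\zeta(1+s)$, where
\[
U(s)=\prod_p\Big(1+\frac1{(p+1)(p^{1+s}-1)}\Big).
\]
The function $U$ is holomorphic and bounded for $\Re s\ge-1/2$, and it is positive for real $s\geq0$.

Let $\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ be Riemann's entire function, which is positive on the real axis. The Mellin transform of $e^{-\pi x^2}$ is $\frac12\pi^{-s/2}\Gamma(s/2)$. Mellin inversion and differentiation in $u$ therefore give
\[
h(u)=\frac1{2\pi i}\int_{(2)}\kappa(s)e^{(1-s)u}\,ds,\qquad \kappa(s)=\frac{\xi(s)U(s)}{s\,\zeta(1+s)} .
\]

The classical zero-free region and the accompanying bound for $1/\zeta$ \cite[Theorems 6.6 and 6.7]{MV} show that, for some small $c>0$, the function $1/(s\zeta(1+s))$ is holomorphic and bounded in the region
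\[
-c/\log(|\Im s|+2)\le\Re s\le3 .
\]
By Stirling's formula, $\kappa(s)\ll e^{-|\Im s|/2}$ there. Cauchy's estimates then show that $t\mapsto\kappa(x+it)$ is a Schwartz function for each $x\in[0,2]$. Moving the contour to $\Re s=x$, we find that
\[
h(u)e^{(x-1)u}=\frac1{2\pi}\int_\R\kappa(x+it)e^{-itu}\,dt
\]
is a Schwartz function of $u$, with integral $\kappa(x)$.

The cases $x=0$ and $x=2$ give the first claim. The second holds because $\kappa$ is continuous and positive on $[0,2]$; note that $s\zeta(1+s)=1$ at $s=0$.
\end{proof}

\subsection{The test function}
The function $h$ need not be positive. We convolve it with a function that is everywhere locally close to a multiple of $e^{-\sigma u}$, for some $|\sigma|\le1$. For $L\ge1$, put
\[
\langle u\rangle=\sqrt{L^2+u^2},\qquad M(u)=\langle u\rangle^{-2}e^{-\langle u\rangle},\qquad J(\tau)=\int_\R M(\tau+u)h(u)\,du .
\]
The function $M$ is even, and the first two derivatives of $\log M$ are bounded. Hence
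\begin{equation}\label{eq:M}
|M'|+|M''|\ll M,\qquad \int_\R|M'(u)|e^{|u|}\,du\ll1 .
\end{equation}

\begin{lemma}\label{lem:J}
If $L$ is a sufficiently large absolute constant, then $J(\tau)\asymp M(\tau)$ for all $\tau\in\R$. In particular $J>0$. Moreover $|J'|+|J''|\ll J$.
\end{lemma}

\begin{proof}
Since $|\langle\tau+u\rangle-\langle\tau\rangle|\le|u|$, we have
\begin{equation}\label{eq:dom}
M(\tau+u)/M(\tau)\le e^{|u|}(1+|u|)^2 .
\end{equation}
With Lemma \ref{lem:h} and \eqref{eq:M}, this gives $|J|+|J'|+|J''|\ll M$.

It remains to prove $J\gg M$. Put $\sigma(\tau)=\tau/\langle\tau\rangle\in(-1,1)$. The second derivative of $\langle\cdot\rangle$ and the first derivative of $\log\langle\cdot\rangle$ are at most $1/L$ in absolute value. By Taylor's theorem,
\[
\log\frac{M(\tau+u)}{M(\tau)}=-\sigma(\tau)u+O\Big(\frac{|u|+u^2}{L}\Big).
\]
So, for each fixed $u$,
\[
\sup_{\tau\in\R}\Big|\frac{M(\tau+u)}{M(\tau)}-e^{-\sigma(\tau)u}\Big|\longrightarrow0\qquad(L\to\infty).
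\]
By \eqref{eq:dom}, this supremum is at most $2e^{|u|}(1+|u|)^2$. Dominated convergence now shows that
\[
\frac{J(\tau)}{M(\tau)}-\int_\R h(u)e^{-\sigma(\tau)u}\,du\longrightarrow0\qquad(L\to\infty),
\]
uniformly in $\tau$. By Lemma \ref{lem:h}, the integral is bounded below by a positive absolute constant.
\end{proof}

Fix such an $L$. For $r>0$, define
\[
F(r)=\int_\R M'(u)\,e^u\exp(-\pi r^2e^{2u})\,du,\qquad G_d(r)=\sum_{j\ge1}\rho(dj)F(jr).
\]
Let $F^*$ be defined like $F$, with $|M'|$ in place of $M'$. By \eqref{eq:gauss} we have $\sum_jF^*(jr)\ll1/r$. This justifies the rearrangements in the next subsection.

\subsection{Proof of (a) and (b)}
Summing under the integral and integrating by parts, we get
\[
G_1(e^{-\tau})=e^\tau\int_\R M'(\tau+u)\Theta(u)\,du=e^\tau J(\tau).
\]
By Lemma \ref{lem:J}, $G_1$ is positive and bounded, and it satisfies (a) and (b).

Let $\gamma$ be the completely multiplicative function with $\gamma(p)=1/(p+1)$. By \eqref{eq:euler},
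\[
\sum_j\frac{\rho(dj)}{j^s}=\rho(d)\sum_{l\mid d^\infty}\frac{\gamma(l)}{l^s}\sum_j\frac{\rho(j)}{j^s}.
\]
Comparing coefficients gives
\[
G_d(r)=\rho(d)\sum_{l\mid d^\infty}\gamma(l)\,G_1(lr).
\]
All terms are positive, so $G_d\ge\rho(d)G_1>0$, which gives (a). The series $\sum_{l\mid d^\infty}\gamma(l)$ converges, and $(r\partial_r)^iG_1$ is bounded for $i\le2$. We may therefore differentiate termwise, and (b) holds for $G_d$ with the same constant as for $G_1$.

\subsection{Proof of (c)}
Put
\[
\Phi(x,y)=\int_\R M'(u)\exp\big(-\pi x^2e^{2u}-\pi y^2e^{-2u}\big)\,du .
\]
This is even in each variable. Since $M'$ is odd, $\Phi(y,x)=-\Phi(x,y)$. For every integer $n$ we claim that
\begin{equation}\label{eq:switch}
\sum_{\substack{q\ge1\\ q\mid n}}\Phi\Big(\frac qQ,\frac n{qQ}\Big)=Q\,c_Q\one_{n=0},\qquad\text{where}\quad c_Q=\frac1Q\sum_{q\ge1}\Phi\Big(\frac qQ,0\Big).
\end{equation}
For $n=0$ this is the definition of $c_Q$. For $n\neq0$, the involution $q\mapsto|n|/q$ changes the sign of the sum, so the sum vanishes. By \eqref{eq:gauss} and \eqref{eq:M},
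\begin{equation}\label{eq:diag}
\sum_{q\ge1}\int_\R|M'(u)|\exp(-\pi q^2e^{2u}/Q^2)\,du\le\frac Q2\int_\R|M'(u)|e^{-u}\,du\ll Q .
\end{equation}
Thus $c_Q\ll1$.

The Fourier transform of the Gaussian gives $\Phi(x,y)=\int_\R F(\sqrt{x^2+z^2})\,e(yz)\,dz$. Write $R(\beta)=\sqrt{Q^{-2}+Q^2\beta^2}$ and substitute $z=qQ\beta$. Then
\[
\Phi\Big(\frac qQ,\frac n{qQ}\Big)=qQ\int_\R F(qR(\beta))\,e(n\beta)\,d\beta .
\]
Take $n=\det(v,w)$ in \eqref{eq:switch}, and detect the condition $q\mid n$ by \eqref{eq:kernel}. This gives
\[
c_Q\one_{n=0}=\sum_{q\ge1}\rho(q)\sum_{d\mid q}K_d(v,w)\int_\R F(qR(\beta))\,e(n\beta)\,d\beta .
\]
By the inequality in \eqref{eq:kernel}, the same expression with absolute values is at most
\[
\sum_{q\geq1} q\int_\R F^*(qR(\beta))\,d\beta .
\]
This equals $1/Q$ times the left side of \eqref{eq:diag}, so it is finite. We may therefore write $q=dj$ and sum over $j$ first, which gives \eqref{eq:delta}. Taking $v=w$ in \eqref{eq:delta} shows that $c_Q>0$. This completes the proof of Proposition \ref{prop:delta}.

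\section{Proof of Theorem \ref{thm:proj}}

For $d\ge1$ and $y,u\in\R$, put
\[
g_{d,y}(u)=e^{-u}\,G_d\Big(d\sqrt{Q^{-2}+Q^2y^2e^{-2u}}\Big)>0 .
\]
The first two $u$-derivatives of the logarithm of the argument of $G_d$ are at most $1$ in absolute value. So Proposition \ref{prop:delta}(b) gives $|g_{d,y}'|+|g_{d,y}''|\ll g_{d,y}$. In particular $\log g_{d,y}$ has bounded derivative. Hence there is an absolute constant $C_0\ge1$ such that, for all $d$, $y$ and $Q$,
\begin{equation}\label{eq:g}
|g_{d,y}'(u)|,\ |g_{d,y}''(u)|\le C_0\,g_{d,y}(0)\qquad(0\le u\le2).
\end{equation}
Put $\eta=1/(6C_0)$.

\subsection*{Step 1: normalization}
Split the support of $\alpha$ into $O(1)$ pieces, on each of which $B'\le\ell_2(v)\le e^\eta B'$ for some $B'\in[B,3B]$. By Cauchy--Schwarz it suffices to treat one piece $\mathcal V$, which is a finite set.

Replace $(\ell_1,\ell_2)$ by $(\pm B'\ell_1,\ell_2/B')$, choosing the sign so that the determinant is $1$. For $v\in\mathcal V$ we can then write
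\[
\ell_2(v)=e^{u_v},\qquad \ell_1(v)=e^{u_v}x_v,\qquad\text{with}\quad 0\le u_v\le\eta,\quad |x_v|\le3AB .
\]
In this notation
\[
\det(v,w)=e^{u_v+u_w}(x_v-x_w).
\]
The vectors in $\mathcal V$ are primitive and lie in the half-plane $\ell_2>0$. So this determinant vanishes only when $v=w$. Substituting $\beta=ye^{-u_v-u_w}$ in \eqref{eq:delta} gives
\begin{equation}\label{eq:delta2}
c_Q\one_{v=w}=\sum_{d\ge1}K_d(v,w)\int_\R g_{d,y}(u_v+u_w)\,e\big(y(x_v-x_w)\big)\,dy\qquad(v,w\in\mathcal V).
\end{equation}

\subsection*{Step 2: an approximate Parseval identity}
On $\mathbb C^{\mathcal V}$, consider the positive semidefinite Hermitian forms
\[
E_{d,y}(\alpha,\alpha')=\sum_{v,w}\alpha_v\overline{\alpha'_w}\,e\big(y(x_v-x_w)\big)K_d(v,w).
\]
Write $E_{d,y}(\alpha)=E_{d,y}(\alpha,\alpha)$, and put
\[
\mathcal E(\alpha)=\sum_{d\ge1}\int_\R g_{d,y}(0)E_{d,y}(\alpha)\,dy,\qquad \Lambda=\sup_{\|\alpha\|=1}\mathcal E(\alpha).
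\]
By \eqref{eq:delta} with $v=w$, the positive semidefinite form $\mathcal E$ has trace $|\mathcal V|c_Q$. So $\Lambda$ is finite. We claim that
\begin{equation}\label{eq:Lambda}
\Lambda\le2c_Q\ll1 .
\end{equation}

For $g=g_{d,y}$ we have
\[
g(u_v+u_w)=g(0)+\int_0^{u_v}g'(s)\,ds+\int_0^{u_w}g'(t)\,dt+\int_0^{u_v}\!\!\int_0^{u_w}g''(s+t)\,dt\,ds .
\]
Insert this in \eqref{eq:delta2}, multiply by $\alpha_v\overline{\alpha_w}$, and sum over $v$ and $w$. With $\alpha^{(s)}_v=\alpha_v\one_{u_v>s}$, the result is
\begin{multline*}
c_Q\|\alpha\|^2-\mathcal E(\alpha)=\sum_{d\geq1}\int_\R\bigg(2\Re\int_0^\eta g_{d,y}'(s)E_{d,y}(\alpha^{(s)},\alpha)\,ds\\
+\int_0^\eta\!\!\int_0^\eta g_{d,y}''(s+t)E_{d,y}(\alpha^{(s)},\alpha^{(t)})\,dt\,ds\bigg)dy .
\end{multline*}
Now use \eqref{eq:g}, the inequality $|E_{d,y}(\alpha,\alpha')|\le\frac12\big(E_{d,y}(\alpha)+E_{d,y}(\alpha')\big)$, and the bound $\mathcal E(\alpha^{(s)})\le\Lambda\|\alpha\|^2$. We obtain
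\[
\big|c_Q\|\alpha\|^2-\mathcal E(\alpha)\big|\le C_0(2\eta+\eta^2)\Lambda\|\alpha\|^2\le\tfrac12\Lambda\|\alpha\|^2 .
\]
Hence $\Lambda\le c_Q+\Lambda/2$, which proves \eqref{eq:Lambda}.

\subsection*{Step 3: discarding terms}
If $d\sim Q$ and $|y|\le Q^{-2}$, then $d\sqrt{Q^{-2}+Q^2y^2}\in[1/2,2]$. So $g_{d,y}(0)\gg\rho(d)$ by Proposition \ref{prop:delta}(a). All other contributions to $\mathcal E(\alpha)$ are nonnegative. Thus \eqref{eq:Lambda} gives
\begin{equation}\label{eq:arc}
\sum_{q\sim Q}\rho(q)\int_0^{Q^{-2}}E_{q,y}(\alpha)\,dy\ll\|\alpha\|^2\qquad\text{for all }\alpha\in\mathbb C^{\mathcal V}.
\end{equation}

Every $C^1$ function $S$ satisfies $|S(0)|\le\delta^{-1}\int_0^\delta|S|+\int_0^\delta|S'|$ for $\delta>0$, and therefore
\begin{equation}\label{eq:sobolev}
|S(0)|^2\le\frac2\delta\int_0^\delta|S(y)|^2\,dy+2\delta\int_0^\delta|S'(y)|^2\,dy .
\end{equation}
Take $\delta=(Q^2+AB)^{-1}$ and $S(y)=\sum_v\alpha_vf(v)e(yx_v)$. Sum over $f$ in an orthonormal basis of $W_q$, and then over $q\sim Q$ with weight $\rho(q)$. Applying \eqref{eq:arc} to $(\alpha_v)$ and to $(x_v\alpha_v)$, we get
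\[
\sum_{q\sim Q}\rho(q)E_q(\alpha)\ll\big(\delta^{-1}+\delta A^2B^2\big)\|\alpha\|^2\ll(Q^2+AB)\|\alpha\|^2 .
\]
This proves Theorem \ref{thm:proj}, and with it Theorem \ref{thm:geom}. \qed

\section{Proof of Theorem \ref{thm:main}}

\subsection*{The upper bound}
Gallagher's lemma \cite[Lemma 1]{G2} states that, for a finite sum with real frequencies $\nu$,
\[
\int_{-T}^T\Big|\sum_\nu z_\nu e^{i\nu t}\Big|^2dt\ll T^2\int_\R\Big|\sum_{y<\nu\le y+1/T}z_\nu\Big|^2dy .
\]
We may assume that $\alpha$ is supported on $(ab,k)=1$. For a reduced residue $c$ modulo $k$ and $y\in\R$, let $\alpha^{c,y}$ be the restriction of $\alpha$ to the pairs with
\[
a\equiv cb\pmod k,\qquad e^y<a/b\le e^{y+1/T}.
\]
Apply orthogonality in $\theta$, then Gallagher's lemma, then Lemma \ref{lem:bessel}. The left side of \eqref{eq:main} is
\begin{equation}\label{eq:reduce}
\ll kT^2\sumstar_{c\bmod k}\int_\R\ \sum_{\substack{q\sim Q\\(q,k)=1}}\rho(q)E_q(\alpha^{c,y})\,dy .
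\end{equation}

Fix $c$ and $y$, and put $Y=e^y$. On the support of $\alpha^{c,y}$, write $a=cb+ka'$. The vector $(a',b)$ is primitive, and passing from $(a,b)$ to $(a',b)$ divides all determinants by $k$. For $(q,k)=1$ this leaves $K_q$ unchanged, by the remark after \eqref{eq:kernel}. So we may compute $E_q(\alpha^{c,y})$ with the coefficients indexed by $(a',b)$.

In the variables $(a',b)$, the forms
\[
\ell_1=a'+\frac{c-Y}k\,b=\frac{a-Yb}k,\qquad \ell_2=b
\]
have determinant $1$. Since $b^2=ab/(a/b)$, we have $N/(2eY)<b^2<N/Y$ on the support. Also $0<\ell_1\le(e^{1/T}-1)Yb/k\le2Yb/(kT)$. Thus \eqref{eq:box} holds with
\[
B=\frac13\sqrt{\frac NY},\qquad A=\frac{6YB}{kT},\qquad AB=\frac{2N}{3kT}.
\]
By Theorem \ref{thm:proj}, the sum over $q$ in \eqref{eq:reduce} is $\ll(Q^2+N/(kT))\|\alpha^{c,y}\|^2$. Finally,
\[
\sumstar_{c\bmod k}\int_\R\|\alpha^{c,y}\|^2\,dy=\frac{\|\alpha\|^2}T,
\]
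and \eqref{eq:main} follows.

\subsection*{The lower bound}
Let $\varphi^*(q)$ be the number of primitive characters modulo $q$, and let $Q,N$ be large in terms of $k$. Taking $\alpha$ supported on one pair $(p,1)$, with $p\sim N$ prime, gives
\[
\Delta\ge\frac T2\sum_{q\sim Q,\ (q,pk)=1}\varphi^*(q)\gg_kQ^2T .
\]
Next fix a prime $q\sim Q$ and a primitive character $\chi$ modulo $q$. There are $\gg_kN$ coprime pairs $a,b\in(\sqrt{N/2},\sqrt N]$ with $(ab,qk)=1$. Put $\alpha_{a,b}=\overline{\lambda_{\chi,T}(a,b)}$ on these pairs. For this $\chi$, for $\theta$ principal and for $T-\frac12\le t\le T$, each term of the inner sum in \eqref{eq:Delta} has real part at least $1/2$. Hence $\Delta\gg_kN$. \qed

\section{Proof of Theorem \ref{thm:full}}

The upper bound follows by summing Theorem \ref{thm:main} over the ranges $q\sim Q/2^i$. For squarefree $r$ we have $\varphi^*(r)=\prod_{p\mid r}(p-2)$. The multiplicative function $\mu^2(r)\varphi^*(r)/r$ has a positive mean value, so
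\begin{equation}\label{eq:mean}
\sum_{r\le x}\frac{\mu^2(r)\varphi^*(r)}{r^2}\gg\log x .
\end{equation}
Both lower bounds come from this sum. The mechanism is the one behind the logarithmic gain of Bombieri and Davenport \cite{BD} for sequences free of small prime factors. Here the sifted quantity is $a-b$.

\subsection*{Proof of (i)}
Let $T=Q^3$ and $N=2T^2$. Put $\alpha_{b+1,b}=1$ for $T<b\le1.1T$, and $\alpha_{a,b}=0$ otherwise. Then $ab\sim N$ on the support, and $\|\alpha\|^2\asymp T$.

For primitive $\chi$ modulo $q$,
\[
\sum_{b\bmod q}\chi(b+1)\overline\chi(b)=\sumstar_{c\bmod q}\chi(1+c)=\sum_{d\mid q}\mu(d)\sum_{c\bmod q/d}\chi(1+dc)=\mu(q),
\]
because the last inner sum vanishes for $d<q$.

Let $0\le t\le T$. On the support, the phase $t\log(1+1/b)$ is monotone in $b$ and lies in $[0,1]$. Partial summation gives
\[
\sum_{T<b\le1.1T}\lambda_{\chi,t}(b+1,b)=\frac{\mu(q)}q\sum_{T<b\le1.1T}(1+1/b)^{it}+O(q).
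\]
For squarefree $q\le Q$ this has absolute value $\gg T/q$. By \eqref{eq:mean}, the sum over $q\le Q$ and $\chi$, integrated over $T/2\le t\le T$, is $\gg T^3\log Q$. Dividing by $\|\alpha\|^2$ proves (i).

\subsection*{Proof of (ii)}
We construct a nonzero $\alpha$, supported on coprime $a,b\in(0.8Q,Q]$, such that the sums $S(\chi)=\sum\alpha_{a,b}\chi(a)\overline\chi(b)$ satisfy
\begin{equation}\label{eq:sqrtlog}
\sum_{q\le Q}\ \sumstar_{\chi\bmod q}|S(\chi)|^2\gg Q^2\sqrt{\log Q}\,\|\alpha\|^2 .
\end{equation}
This suffices. Indeed, $ab\sim Q^2$ and $|\log(a/b)|\le1$ on the support. Apply \eqref{eq:sobolev} with $\delta=1/2$ to
\[
y\longmapsto\sum_{a,b}\alpha_{a,b}(a/b)^{-i/2}\lambda_{\chi,\,y+1/2}(a,b).
\]
It shows that the left side of \eqref{eq:sqrtlog} is $\ll\Delta^{\le}(Q,1,1,Q^2)\|\alpha\|^2$.

\emph{The coefficients.} Put
\[
P=\exp\sqrt{\log Q},\qquad n=\lfloor\tfrac1{10}\log P\rfloor .
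\]
Let $\varpi=(1+o(1))P/\log P$ be the number of primes in $(P,2P]$, and let $\mathcal D_j$ be the set of products of $j$ distinct such primes. Choose a power of two $Y$ for which the set
\[
\mathcal D=\mathcal D_{n-1}\cap(Y,2Y]
\]
is as large as possible. Put $\mathcal M=\mathcal D_n\cap(YP,4YP]$. If $m\in\mathcal M$ and $p\mid m$, then $m/p\in\mathcal D_{n-1}\cap(Y/2,4Y]$. Counting the pairs $(m,p)$ gives
\begin{equation}\label{eq:count}
n|\mathcal M|\le3\varpi|\mathcal D| .
\end{equation}
Choose a prime $p_0\sim Q/(40YP)$. Since $YP\le(2P)^n\le Q^{1/5}$, such a prime exists and exceeds $2P$. Let $\alpha_{a,b}=1$ if
\[
(a,b)=1,\qquad 0.8Q<b\le0.9Q,\qquad a-b=p_0m\ \text{ with }m\in\mathcal M,
\]
and let $\alpha_{a,b}=0$ otherwise. As $p_0m\le Q/10$, the support is as required. Also $\|\alpha\|^2\le Q|\mathcal M|$.

\emph{The moduli.} We keep only the moduli $q=p_0dr$, where $d\in\mathcal D$ and $r\le P$ is odd and squarefree. They are distinct, squarefree and at most $Q$. For $a-b=p_0m$ and $(ab,q)=1$,
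\begin{equation}\label{eq:charsum}
\sumstar_{\chi\bmod q}\chi(a)\overline\chi(b)=\prod_{p\mid q}\big((p-1)\one_{p\mid a-b}-1\big)=\mu(r)\varphi^*(p_0d)\prod_{p\mid d,\ p\nmid m}\frac{-1}{p-2}.
\end{equation}

Fix $m$. The conditions $(a,b)=(ab,q)=1$ exclude one class of $b$ modulo each prime dividing $p_0m$, and two classes modulo each other prime dividing $q$. At most $2n$ primes divide $p_0dm$, and all of them exceed $P$. We count the admissible $b$ by inclusion--exclusion, with an error $\ll\prod_{p\mid qm}3\ll Q^{1/2}$. Their number is
\[
(1+o(1))\,\frac Q{10}\,\frac{\varphi^*(r)}r,
\]
uniformly in $m$, $d$ and $r$.

Now sum over $m$. Exactly $\varpi-n+1$ elements of $\mathcal M$ are multiples of $d$, and for these the last product in \eqref{eq:charsum} is $1$. For $i\ge1$, at most $n^i\varpi^{i+1}$ elements of $\mathcal M$ omit exactly $i$ of the primes of $d$, and for these the product has absolute value at most $(P-2)^{-i}$. Since $n\varpi/(P-2)\le1/9$ for large $Q$, the terms with $i\ge1$ have total weight at most $\varpi/8$. Therefore
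\[
\Big|\sumstar_{\chi\bmod q}S(\chi)\Big|\gg Q\varpi\,\frac{\varphi^*(q)}r .
\]
By Cauchy--Schwarz, and since $\varphi^*(p_0d)\gg p_0d\gg Q/P$,
\[
\sumstar_{\chi\bmod q}|S(\chi)|^2\gg Q^2\varpi^2\,\frac{\varphi^*(q)}{r^2}\gg\frac{Q^3\varpi^2}P\cdot\frac{\varphi^*(r)}{r^2}.
\]
Sum over $d$ and $r$. Even $r$ contribute nothing to \eqref{eq:mean}, so \eqref{eq:mean} and \eqref{eq:count} show that the left side of \eqref{eq:sqrtlog} is
\[
\gg\frac{Q^3\varpi^2\log P}P\,|\mathcal D|\gg Q^3\varpi|\mathcal D|\gg nQ^3|\mathcal M|\ge nQ^2\|\alpha\|^2 .
\]
As $n\asymp\sqrt{\log Q}$, this proves \eqref{eq:sqrtlog}. \qed

\section{Further consequences}\label{sec:cor}

\begin{corollary}\label{cor:heights}
Let $\alpha$ be supported on pairs of coprime positive integers. Then
\[
\mathcal S_Q(\alpha)\ll\|\alpha\|^2\times
\begin{cases}
Q^2\log2N+N\log2N&\text{if the support lies in } ab\sim N,\\
Q^2\log^22N+N\log2N&\text{if the support lies in } ab\le N,\\
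Q^2\log2H+H^2&\text{if the support lies in } a,b\le H.
\end{cases}
\]
For the sum over all $q\le Q$, the same bounds hold with the second term multiplied by $\log2Q$.
\end{corollary}

This sharpens \cite[Theorems 1.2, 1.3 and Corollary 1.4]{Y}; negative rationals are covered by symmetry. By \eqref{eq:sqrtlog}, the statement of \cite[Corollary 1.4]{Y} is false with $\varepsilon=0$.

\begin{proof}
If the support is partitioned, then by Cauchy--Schwarz its large sieve constant is at most the sum of the constants of the parts.

In the first two cases, use the boxes $2^i\le a<2^{i+1}$, $2^j\le b<2^{j+1}$. By Theorem \ref{thm:geom}, each has constant $O(Q^2+2^{i+j})$. The boxes that occur have $N/8<2^{i+j}\le N$ in the first case, and $2^{i+j}\le N$ in the second.

In the third case, use the sets $\{2^j\le b<2^{j+1},\ a\le b\}$ and $\{2^j\le a<2^{j+1},\ b<a\}$ with $2^j\le H$. Each has constant $O(Q^2+4^j)$.

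The last assertion follows by summing over dyadic ranges of $q$.
\end{proof}

Now let $X\geq3$, and let $\alpha$ be supported on coprime positive integers with $ab\le X$. Put $S(\chi)=\sum\alpha_{a,b}\chi(a)\overline\chi(b)$ and $\mathcal L=\log X$. As in \cite{Y}, assume the following Siegel--Walfisz condition: for some fixed divisor function $\tau_j$ and every $B>0$,
\begin{equation}\label{eq:SW}
|S(\chi\chi_0)|\ll_B\tau_j(s)\,X^{1/2}\mathcal L^{-B}\|\alpha\|
\end{equation}
whenever $\chi$ is primitive of conductor $1<r\le\mathcal L^B$ and $\chi_0$ is principal modulo $s$.

\begin{corollary}
Assume \eqref{eq:SW}. For every $A>0$ and $Q\le X\mathcal L^{-A-2}$,
\[
\sum_{q\le Q}\ \sumstar_{c\bmod q}\Big|\sum_{a\equiv cb\bmod q}\alpha_{a,b}-\frac1{\varphi(q)}\sum_{(ab,q)=1}\alpha_{a,b}\Big|^2\ll\frac{X\|\alpha\|^2}{\mathcal L^A}.
\]
The implied constant depends only on $A$, $j$ and the constants in \eqref{eq:SW}.
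\end{corollary}

In \cite[Proposition 1.8]{Y} this is proved for $Q\ll X^{1-\varepsilon}$.

\begin{proof}
We follow the standard reduction, as in \cite[Section 3]{Y}. By orthogonality and passage to primitive characters, the left side is at most
\[
\sum_{s\le Q}\frac1{\varphi(s)}\sum_{1<r\le Q/s}\frac1{\varphi(r)}\sumstar_{\chi\bmod r}|S(\chi\chi_0)|^2,
\]
where $\chi_0$ is principal modulo $s$. By \eqref{eq:SW}, the terms with $r\le\mathcal L^B$ contribute $\ll X\mathcal L^{j^2-B}\|\alpha\|^2$.

Cover the remaining $r$ by the ranges $r\sim R$ with $R=2^{-i}Q/s>\mathcal L^B$, and absorb $\chi_0$ into the coefficients. By Corollary \ref{cor:heights}, each range contributes $\ll(R\mathcal L^2+X\mathcal L/R)\|\alpha\|^2$ to the sum over $r$. Summing over $R$ and then over $s$ gives $\ll(Q\mathcal L^2+X\mathcal L^{2-B})\|\alpha\|^2$. Take $B=A+j^2+2$.
\end{proof}

\end{document}
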